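\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the approximation by horseshoes]{A short proof of the horseshoe approximation of Lyapunov exponents in the $C^1$ dominated setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a hyperbolic ergodic measure of a $C^1$ diffeomorphism, with positive entropy and dominated Oseledec splitting. Wang, Zou and Cao proved that horseshoes approximate it in entropy, in the weak* topology and in all Lyapunov exponents. We give a short, self-contained proof of their theorem. The horseshoe comes from the contraction principle in a sequence space with explicit weights, and all the exponents are controlled by the Birkhoff sums of one continuous function.
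\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact Riemannian manifold without boundary and $f:M\to M$ is a $C^1$ diffeomorphism. A compact invariant set $\Lambda$ is \emph{hyperbolic} if $T_\Lambda M$ is the direct sum of two continuous invariant subbundles which are uniformly exponentially contracted by the iterates of $df$ and of $df^{-1}$, respectively. It is \emph{locally maximal} if $\Lambda=\bigcap_{n\in\Z}f^n(U)$ for some open set $U$. We write $\mathcal M_f(\Lambda)$ for the set of invariant Borel probability measures carried by $\Lambda$, and we fix a metric $d_*$ inducing the weak* topology on $\mathcal M_f(M)$.

Let $\mu\in\mathcal M_f(M)$ be ergodic and \emph{hyperbolic}, meaning that its distinct Lyapunov exponents satisfy
\[
\lambda_1<\cdots<\lambda_s<0<\lambda_{s+1}<\cdots<\lambda_l
\]
for some $1\le s<l$. The corresponding Oseledec subspaces $E_1,\dots,E_l$, of dimensions $n_1,\dots,n_l$, are defined over an invariant set $\Gamma$ of full measure.

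\begin{assumption}\label{as}
The Oseledec subspaces form a dominated splitting $T_\Gamma M=E_1\oplus_<\cdots\oplus_<E_l$.
\end{assumption}

We give a new proof of the following result.

\begin{theorem}[Wang, Zou and Cao {\cite[Theorem 1.1]{WZC}}]\label{main}
Suppose that the hyperbolic ergodic measure $\mu$ satisfies Assumption \ref{as} and $h_\mu(f)>0$. For each small $\eps>0$ there are a compact set $\Lambda^*$ and an integer $m\ge1$ such that, with $\Lambda=\bigcup_{t=0}^{m-1}f^t(\Lambda^*)$:
\begin{itemize}
\item[(i)] for the map $f^m$, the set $\Lambda^*$ is hyperbolic, locally maximal and topologically mixing;
\item[(ii)] $|h_{top}(f|_\Lambda)-h_\mu(f)|<\eps$;
\item[(iii)] every point of $\Lambda$ is at distance less than $\eps$ from $\supp\mu$;
\item[(iv)] $d_*(\nu,\mu)<\eps$ for all $\nu\in\mathcal M_f(\Lambda)$;
\item[(v)] $\Lambda$ carries a dominated splitting $T_\Lambda M=\widetilde E_1\oplus_<\cdots\oplus_<\widetilde E_l$ with $\dim\widetilde E_i=n_i$, and for all $x\in\Lambda$, $k\ge1$, $1\le i\le l$ and $u\in\widetilde E_i(x)$,
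\[
e^{(\lambda_i-6\eps)km}\|u\|\le\|d_xf^{km}(u)\|\le e^{(\lambda_i+6\eps)km}\|u\|.
\]
\end{itemize}
\end{theorem}

Katok \cite{Ka}, and Katok and Mendoza \cite[Supplement]{KH}, introduced the approximation of hyperbolic measures by horseshoes for $C^{1+\alpha}$ diffeomorphisms. Avila, Crovisier and Wilkinson \cite{ACW} added the dominated splitting and the approximation of all exponents in that setting. Gelfert \cite{Ge} constructed horseshoes in the $C^1$ dominated case, using rectangles built from the fake foliations of Burns and Wilkinson \cite{BW}. Wang, Zou and Cao \cite{WZC} started from her rectangles and obtained (v) by cone estimates along the returning orbit segments. Another route goes through the shadowing lemma of Liao \cite{Li} and Gan \cite{Ga}, on which Sun and Tian \cite{ST} based a $C^1$ Pesin theory that includes horseshoes. Recently Cao, Mi and Zou \cite{CMZ} developed a theory of resonance blocks and proved a counterpart of Theorem \ref{main} in which domination is replaced by a continuous invariant splitting over an open neighborhood of the support.

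We keep Katok's plan of concatenating separated orbit segments that return to a small set, and we count these segments by the Brin--Katok formula, as Gelfert does. The proof is shortened in four places.
\begin{enumerate}
\item The only nonlinear ingredient is Lemma \ref{shadow}, a version of the Liao--Gan lemma, which we prove in full. The idea of rescaling the norms along a pseudo-orbit belongs to Liao and Gan. In \cite{Ga} the scaling factors come from a separate combinatorial lemma; here they are given by the formula \eqref{weight}. No rectangles, invariant manifolds or Pliss times are needed.
\item Good orbit segments are needed only on a set of positive measure. Hence it does not matter whether $\mu$ is ergodic for the iterates of $f$, and Khintchine's recurrence theorem supplies a common return time at once.
\item We define $\Lambda^*$ as the maximal invariant set of a union of Bowen balls, which makes local maximality automatic.
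\item The inequalities in (v) follow from the estimate that proves (iv), applied to one more test function. They imply hyperbolicity, so no cone estimates are made.
\end{enumerate}
We quote only the classical ergodic theorems recalled in Section \ref{prelim}, and the facts that a dominated splitting is continuous and passes to the closure.

Section \ref{prelim} sets up the notation and proves three lemmas. Theorem \ref{main} is deduced from them in Section \ref{proofsec}.

\section{Preliminaries}\label{prelim}

For a linear map $A$ let $\mm(A)=\min_{\|u\|=1}\|Au\|$. With $d$ the Riemannian distance, put
\[
d_n(x,y)=\max_{0\le t<n}d(f^tx,f^ty),\qquad B_n(x,\rho)=\{y\in M:d_n(x,y)<\rho\}.
\]
Birkhoff sums are written $S_n\varphi=\sum_{t=0}^{n-1}\varphi\circ f^t$. Empty sums are $0$ and empty products are $1$.

\subsection{Dominated splitting}

\begin{definition}\label{dom}
An invariant splitting $T_KM=E_1\oplus\cdots\oplus E_l$ over an invariant set $K$, with each $\dim E_i$ constant, is \emph{dominated} if for some $N_0\ge1$
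\[
\|d_xf^{N_0}|_{E_i}\|\le\tfrac12\,\mm(d_xf^{N_0}|_{E_j})\qquad(x\in K,\ i<j).
\]
In this case the sum is written with the symbol $\oplus_<$.
\end{definition}

Such a splitting is continuous and extends to a dominated splitting over $\overline K$ \cite[Appendix B.1]{BDV}. Suppose that $K$ is compact. The projections onto the $E_i$ are then bounded, so there is $c_0\ge1$ such that for every partial sum $E=\bigoplus_{i\in I}E_i$, every $x\in K$ and every $n\ge0$,
\begin{equation}\label{sum}
\|d_xf^n|_E\|\le c_0\max_{i\in I}\|d_xf^n|_{E_i}\|,\qquad
\mm(d_xf^n|_E)\ge c_0^{-1}\min_{i\in I}\mm(d_xf^n|_{E_i}).
\end{equation}
In particular, for $1\le j<l$ the bundles $F_j=\bigoplus_{i\le j}E_i$ and $G_j=\bigoplus_{i>j}E_i$ satisfy
\begin{equation}\label{ratio}
\|d_xf^n|_{F_j}\|\big/\mm(d_xf^n|_{G_j})\longrightarrow0\quad\text{uniformly on }K\text{ as }n\to\infty.
\end{equation}

The next lemma is standard \cite[Appendix B.1]{BDV}. For completeness we include the usual graph transform argument.

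\begin{lemma}\label{extend}
For small $\sigma>0$, a dominated splitting over a compact invariant set $K$ extends to a dominated splitting $\widetilde E_1\oplus_<\cdots\oplus_<\widetilde E_l$ over the compact invariant set
\[
K_\sigma=\{x\in M: d(f^nx,K)\le\sigma\text{ for all }n\in\Z\}.
\]
\end{lemma}

\begin{proof}
Fix $j<l$, and fix $n$ for which the ratio \eqref{ratio} is at most $1/4$. Extend $F_j\oplus G_j$ to a continuous splitting near $K$. Let $(A_{pq})$ be the block matrix of $d_xf^n$ in this splitting, and let $\mathcal L_x$ be the closed unit ball of $\operatorname{Hom}(G_j(x),F_j(x))$. The action of $d_xf^n$ on graphs is
\[
P\longmapsto(A_{11}P+A_{12})(A_{21}P+A_{22})^{-1}.
\]
For $x\in K$ this is the linear map $P\mapsto A_{11}PA_{22}^{-1}$, of norm at most $1/4$. The map and its derivative in $P$ are continuous in $(x,P)$, so for $x$ near $K$ it is a $\frac12$-contraction $\mathcal L_x\to\mathcal L_{f^nx}$. Thus for each small $\sigma\ge0$ there is a unique invariant continuous section of $\mathcal L$ over $K_\sigma$. Its graph $\widetilde G_j$ equals $G_j$ over $K=K_0$. The bundle $df(\widetilde G_j)$ is also continuous, $df^n$-invariant and equal to $G_j$ over $K$. After decreasing $\sigma$ it is the graph of a section of $\mathcal L$, so $df(\widetilde G_j)=\widetilde G_j$ by uniqueness. Using $f^{-1}$ we likewise get a continuous invariant extension $\widetilde F_j$ of $F_j$.

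Set $\widetilde E_i=\widetilde F_i\cap\widetilde G_{i-1}$, where $\widetilde F_l=\widetilde G_0=TM$. Over $K$ this intersection is transverse and equals $E_i$. Hence, for $\sigma$ small, the $\widetilde E_i$ form a continuous invariant splitting over $K_\sigma$, with the same dimensions, which satisfies the inequality of Definition \ref{dom} with $2/3$ in place of $1/2$. Now replace $N_0$ by $2N_0$.
\end{proof}

\subsection{Lyapunov exponents}

From now on $K=\supp\mu$. Since $K\subseteq\overline\Gamma$, Assumption \ref{as} gives a dominated splitting over $K$, still denoted by $E_1\oplus\cdots\oplus E_l$. Put $E^s=F_s$ and $E^u=G_s$. Fix $\sigma$ and the bundles $\widetilde E_i$ given by Lemma \ref{extend}, and take $c_0$ so that \eqref{sum} holds for them over $K_\sigma$. For $x\in K_\sigma$ and $n\ge0$ define
\[
\psi_n(x)=\max\Big\{\big|\log\|d_xf^n(u)\|-n\lambda_i\big|:\ 1\le i\le l,\ u\in\widetilde E_i(x),\ \|u\|=1\Big\}.
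\]
These functions are continuous and nonnegative. The inequalities in (v) say exactly that $\psi_{km}\le6\eps km$ on $\Lambda$.

We use Oseledec's theorem in the following form \cite[Supplement, \S S.2]{KH}: for $\mu$-almost every $x$ and each $i$, the convergence $\frac1n\log\|d_xf^n(u)\|\to\lambda_i$ is uniform over the unit vectors $u\in E_i(x)$.

\begin{lemma}\label{psi}
We have $\psi_{n+k}\le\psi_n+\psi_k\circ f^n$ and $\frac1n\int\psi_n\,d\mu\to0$. If $m$ is a positive multiple of $N$, then
\begin{equation}\label{average}
\psi_m\le\tfrac1N S_m\psi_N+N\max\psi_1\quad\text{on }K_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Subadditivity follows from the chain rule and the invariance of the $\widetilde E_i$. It gives $0\le\psi_n/n\le\max\psi_1$. Since $\psi_n/n\to0$ almost everywhere, the integrals tend to $0$. Inequality \eqref{average} is the usual averaging device of subadditive ergodic theory. For $0\le r<N$, the decomposition $m=r+N+\cdots+N+(N-r)$ gives
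\[
\psi_m\le N\max\psi_1+\sum_{0\le j<m/N-1}\psi_N\circ f^{r+jN}.
\]
Average over $r$ and use $\psi_N\ge0$.
\end{proof}

\subsection{Entropy and recurrence}

The entropy $h_\mu(f)$ is finite because $f$ is $C^1$, and $\mu$ has no atoms because it is ergodic with positive entropy. The Brin--Katok formula \cite{BK} therefore applies:
\begin{equation}\label{BK}
\lim_{\rho\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\rho))=h_\mu(f)\quad\text{for $\mu$-almost every }x.
\end{equation}
Two further facts hold for every invertible $\mu$-preserving map $g$, ergodic or not; see \cite[Chapter 2]{Pe}. By Birkhoff's theorem, the forward and backward averages of an integrable function both converge almost everywhere to its conditional expectation on the $g$-invariant sets. By Khintchine's recurrence theorem, every measurable set $Y$ satisfies
\begin{equation}\label{Kh}
\limsup_{n\to\infty}\mu(Y\cap g^{-n}Y)\ge\mu(Y)^2.
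\end{equation}

\subsection{Shadowing with explicit weights}\label{shadowsec}

Let $g=f^N$ for some $N\ge1$. For $x\in K$ and $k\ge0$ put
\begin{gather*}
a(x)=4\,\|d_xg|_{E^s}\|,\qquad b(x)=\tfrac14\,\mm(d_xg|_{E^u}),\\
\alpha_k(x)=\prod_{i=0}^{k-1}a(g^ix),\qquad \beta_k(x)=\prod_{i=1}^{k}b(g^{-i}x)^{-1}.
\end{gather*}

\begin{lemma}\label{shadow}
If $a\le b$ on $K$, then there is $\rho_0>0$ with the following property. Let $\eta>0$, and let $Y\subseteq K$ be a set on which $\alpha_k\to0$ and $\beta_k\to0$ uniformly. Then there are $\delta>0$ and $n_0\ge1$ such that, whenever $n\ge n_0$ and the points $x_j\in Y\cap g^{-n}Y$ satisfy $d(g^nx_j,x_{j+1})\le\delta$ for all $j\in\Z$, exactly one $y\in M$ satisfies
\[
d(g^{jn+k}y,g^kx_j)\le\rho_0\qquad(j\in\Z,\ 0\le k<n).
\]
For this $y$, all these distances are at most $\eta$.
\end{lemma}

\begin{proof}
\emph{Charts.} Write $v=v^s+v^u$ according to $T_KM=E^s\oplus E^u$, and use the norm $|v|=\max\{\|v^s\|,\|v^u\|\}$. For some $c\ge1$ we have $\frac12\|v\|\le|v|\le c\|v\|$. For $z,z'\in K$ with $z'$ near $gz$, let
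\[
H=\exp_{z'}^{-1}\circ g\circ\exp_z,\qquad D=d_0H^u|_{E^u(z)},\qquad R(v)=H^u(v)-Dv^u,
\]
where $H^s,H^u$ are the components of $H$ in $E^s(z'),E^u(z')$. If $z'=gz$, then $d_0H=d_zg$, so $\|d_0H^s\|=a(z)/4$, $\mm(D)=4b(z)$ and $d_0R=0$. By continuity and compactness there is $\tau>0$, less than half the injectivity radius, such that whenever $d(gz,z')\le\tau$ the map $H$ is defined on $\{|v|\le\tau\}$ and satisfies there
\begin{equation}\label{chart}
\Lip H^s\le\tfrac12a(z),\qquad \mm(D)\ge3b(z),\qquad \Lip R\le\tfrac12b(z).
\end{equation}
Put $\rho_0=\tau/c$. Given $Y$ and $\eta$, choose $C\ge1$ and $n_0$ so that on $Y$ the functions $\alpha_k,\beta_k$ are at most $C$ for all $k$, and at most $1$ for $k\ge n_0$. Define $\delta$ by $4cC\delta=\min\{\eta,\rho_0\}$.

\emph{Weights.} For $j\in\Z$ and $0\le k<n$ put $z_{jn+k}=g^kx_j$ and
\begin{equation}\label{weight}
r_{jn+k}=\max\{\alpha_k(x_j),\ \beta_{n-k}(g^nx_j)\}.
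\end{equation}
The right side equals $1$ for $k=0$ and for $k=n$. So $r_{jn}=1$, and \eqref{weight} holds for $k=n$ as well. When $k$ increases by one, the two entries of the maximum are multiplied by $a(g^kx_j)$ and $b(g^kx_j)$ respectively. Since $a\le b$, we obtain
\begin{equation}\label{step}
a(z_t)\,r_t\le r_{t+1}\le b(z_t)\,r_t\qquad(t\in\Z).
\end{equation}
Also $0<\min\{1,\min_Ka\}^n\le r_t\le C$. Hence the bounded sequences $v=(v_t)_{t\in\Z}$ with $v_t\in T_{z_t}M$ form a Banach space under $\|v\|_r=\sup_t|v_t|/r_t$.

\emph{Contraction.} Let $H_t,D_t,R_t$ be the maps attached to the pair $(z_t,z_{t+1})$. On $\mathcal B=\{v:\sup_t|v_t|\le\tau\}$ consider the classical shadowing operator
\[
(Tv)^s_t=H^s_{t-1}(v_{t-1}),\qquad (Tv)^u_t=D_t^{-1}\big(v^u_{t+1}-R_t(v_t)\big).
\]
The equation $Tv=v$ means that $v_{t+1}=H_t(v_t)$ for all $t$, that is, that $(\exp_{z_t}v_t)_{t\in\Z}$ is an orbit of $g$. For $v,w\in\mathcal B$, \eqref{chart} and \eqref{step} give
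\begin{align*}
\|(Tv-Tw)^s_t\|&\le\tfrac12a(z_{t-1})\,r_{t-1}\|v-w\|_r\le\tfrac12r_t\|v-w\|_r,\\
\|(Tv-Tw)^u_t\|&\le\frac{r_{t+1}+\frac12b(z_t)\,r_t}{3b(z_t)}\,\|v-w\|_r\le\tfrac12r_t\|v-w\|_r.
\end{align*}
So $\|Tv-Tw\|_r\le\frac12\|v-w\|_r$, and $T$ has at most one fixed point in $\mathcal B$. An orbit staying $\rho_0$-close to $(z_t)$ defines such a fixed point, which proves uniqueness.

We have $H_t(0)=0$ unless $n$ divides $t+1$, in which case $r_{t+1}=1$ and $|H_t(0)|\le c\delta$. Thus $|H_t(0)|\le c\delta\,r_{t+1}$ for all $t$. By \eqref{chart} and \eqref{step} again, $\|T0\|_r\le c\delta$. The closed ball $\{\|v\|_r\le2c\delta\}$ lies in $\mathcal B$ because $2cC\delta\le\tau$, and $T$ maps it into itself. It therefore contains a fixed point $v$. Since $\|v_t\|\le2|v_t|\le4cC\delta=\min\{\eta,\rho_0\}$, the point $y=\exp_{z_0}v_0$ is as required.
\end{proof}

\section{The proof of the main theorem}\label{proofsec}

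We first select a small set $Y$ of positive measure on which all the relevant limits are uniform. Separated orbit segments from $Y$ to $Y$ then serve as an alphabet, and Lemma \ref{shadow} identifies $\Lambda^*$ with the full shift on this alphabet (Claim \ref{coding}). After one estimate of Birkhoff sums on $\Lambda$ (Claim \ref{birk}), we check (i)--(v).

\begin{proof}[Proof of Theorem \ref{main}]
Write $h=h_\mu(f)$ and $\chi=\min_i|\lambda_i|$, and let $0<\eps<\min\{h,\chi/6\}$. By \eqref{ratio} and Lemma \ref{psi} we can fix $N$ so large that, with $g=f^N$ and the notation of Section \ref{shadowsec},
\[
a\le b\ \text{ on }K,\qquad \int\psi_N\,d\mu<\eps N,\qquad \log(4c_0)<\eps N.
\]
By \eqref{sum}, the function $\gamma=\log\max\{a,1/b\}$ is at most $\log(4c_0)-N\chi+\psi_N$, so $\int\gamma\,d\mu<0$. The common limit of the forward and backward $g$-averages of $\gamma$ is therefore negative on a set $X\subseteq K$ of positive measure. Consequently
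\begin{equation}\label{lim1}
\alpha_k(x)\to0\quad\text{and}\quad\beta_k(x)\to0\qquad(x\in X).
\end{equation}

Choose a finite set $\Phi\subset C^0(M)$ such that, for $\nu\in\mathcal M_f(M)$,
\begin{equation}\label{test}
\max_{\varphi\in\Phi}\Big|\int\varphi\,d\nu-\int\varphi\,d\mu\Big|\le4\eps
\quad\Longrightarrow\quad d_*(\nu,\mu)<\eps.
\end{equation}
This is done by rescaling the functions that define a small basic weak* neighborhood of $\mu$. Add to $\Phi$ a continuous extension of $\psi_N/N$ from $K_\sigma$ to $M$. Writing $\bar\varphi=\varphi-\int\varphi\,d\mu$, we have by ergodicity, for almost every $x$,
\begin{equation}\label{lim2}
\tfrac1kS_k\bar\varphi(x)\to0\qquad(\varphi\in\Phi).
\end{equation}
Let $\rho_0$ be given by Lemma \ref{shadow}. Take $0<\rho<\min\{\eps,\sigma,\rho_0\}$ so small that $|\varphi(x)-\varphi(y)|\le\eps$ whenever $\varphi\in\Phi$ and $d(x,y)\le\rho$. By \eqref{BK} we may also require that
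\begin{equation}\label{lim3}
e^{k(h-\eps/2)}\mu(B_k(x,2\rho))\to0
\end{equation}
for all $x$ in a subset of $X$ of positive measure. Take $\eta>0$ such that $d(x,y)\le\eta$ implies $d_N(x,y)\le\rho/2$.

Egorov's theorem gives a set $Y\subseteq X$ of positive measure on which \eqref{lim1}, \eqref{lim2} and \eqref{lim3} hold uniformly as $k\to\infty$. Let $\delta$ and $n_0$ be given by Lemma \ref{shadow} for $Y$ and $\eta$. Passing to a subset of positive measure, we may assume that $\diam Y\le\delta$.

By \eqref{Kh} there are arbitrarily large $n$ with $\mu(Y\cap g^{-n}Y)\ge\frac12\mu(Y)^2$. Fix such an $n\ge n_0$ and put $m=nN$. We take $n$ so large that $\eps m\ge\max\{\log2,\,N\max\psi_1\}$ and, for all $x\in Y$,
\begin{gather}
|S_t\bar\varphi(x)|\le\eps m\qquad(0\le t\le m,\ \varphi\in\Phi),\label{partial}\\
\mu(B_m(x,2\rho))\le\tfrac12\mu(Y)^2e^{-m(h-\eps/2)}.\label{ball}
\end{gather}
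Here \eqref{partial} is possible because $|S_t\bar\varphi|\le\eps t$ on $Y$ for all but finitely many $t$, and the remaining sums are bounded.

Take a maximal subset of $Y\cap g^{-n}Y$ whose points have mutual $d_m$-distance at least $2\rho$. The balls $B_m(x,2\rho)$ centered at its points cover $Y\cap g^{-n}Y$, so by \eqref{ball} it has at least $q=\lceil e^{m(h-\eps/2)}\rceil$ points. Let $\Delta$ consist of exactly $q$ of them, and define
\[
U=\bigcup_{x\in\Delta}B_m(x,\rho),\qquad
\Lambda^*=\bigcap_{j\in\Z}f^{-jm}(U),\qquad
\Lambda=\bigcup_{t=0}^{m-1}f^t(\Lambda^*).
\]
The balls forming $U$ are open and pairwise disjoint. Each $y\in\Lambda^*$ thus has an \emph{itinerary} $(x_j)\in\Delta^\Z$, determined by $f^{jm}y\in B_m(x_j,\rho)$, which depends continuously on $y$. Since $\Delta\subseteq K$ and $K$ is invariant,
\begin{equation}\label{near}
\Lambda\subseteq K_\rho\subseteq K_\sigma.
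\end{equation}

\begin{claim}\label{coding}
The set $\Lambda^*$ is compact, and the itinerary map is a topological conjugacy between $f^m|_{\Lambda^*}$ and the full shift on $\Delta^\Z$.
\end{claim}

\begin{proof}
Lemma \ref{shadow} applies to every $(x_j)\in\Delta^\Z$, because $g^nx_j$ and $x_{j+1}$ both lie in $Y$. By the choice of $\eta$, the point $y$ that it provides satisfies $d_m(f^{jm}y,x_j)\le\rho/2$ for all $j$. So $y$ belongs to $\Lambda^*$ and has itinerary $(x_j)$. As $\rho<\rho_0$, no other point has this itinerary. It follows that the itinerary map is bijective, and that
\[
\Lambda^*=\{y\in M:d_m(f^{jm}y,\Delta)\le\rho/2\text{ for all }j\in\Z\},
\]
which is compact. The itinerary map is therefore a homeomorphism, and by definition it carries $f^m$ to the shift.
\end{proof}

\begin{claim}\label{birk}
On $\Lambda$ we have $|S_m\bar\varphi|\le4\eps m$ for every $\varphi\in\Phi$, and $\psi_{km}\le6\eps km$ for every $k\ge1$.
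\end{claim}

\begin{proof}
Let $z=f^ty$, where $0\le t<m$ and $y\in\Lambda^*$ has itinerary $(x_j)$. The points $z,fz,\dots,f^{m-1}z$ are $\rho$-close, in this order, to $f^tx_0,\dots,f^{m-1}x_0,x_1,\dots,f^{t-1}x_1$. By the choice of $\rho$ and \eqref{partial},
\[
|S_m\bar\varphi(z)|\le\eps m+|S_m\bar\varphi(x_0)-S_t\bar\varphi(x_0)+S_t\bar\varphi(x_1)|\le4\eps m.
\]
Apply this to the extension of $\psi_N/N$, whose integral is less than $\eps$. In view of \eqref{near} we get $\frac1NS_m\psi_N\le5\eps m$ on $\Lambda$. Then \eqref{average} gives $\psi_m\le6\eps m$ on $\Lambda$. The bound on $\psi_{km}$ follows from subadditivity and the invariance of $\Lambda$.
\end{proof}

We can now read off the five conclusions.

(i) By Claim \ref{coding}, $\Lambda^*$ is compact and $f^m|_{\Lambda^*}$ is topologically mixing. It is locally maximal because $U$ is open. Put $\widetilde E^s=\bigoplus_{i\le s}\widetilde E_i$ and $\widetilde E^u=\bigoplus_{i>s}\widetilde E_i$. By Claim \ref{birk} and \eqref{sum}, both $\|d_xf^{km}|_{\widetilde E^s}\|$ and $\|d_xf^{-km}|_{\widetilde E^u}\|$ are at most $c_0e^{-(\chi-6\eps)km}$ for $x\in\Lambda$ and $k\ge0$. Since $6\eps<\chi$, the set $\Lambda^*$ is hyperbolic for $f^m$.

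(ii) The set $\Lambda$ is a finite union of compact $f^m$-invariant sets $f^t(\Lambda^*)$, on each of which $f^m$ is conjugate to the full shift on $q$ symbols. Hence $h_{top}(f|_\Lambda)=\frac1m\log q$. Since $\log2\le\eps m$, this number lies in $[h-\eps/2,\,h+\eps/2]$.

(iii) This follows from \eqref{near}, since $\rho<\eps$.

(iv) For $\nu\in\mathcal M_f(\Lambda)$ and $\varphi\in\Phi$, invariance and Claim \ref{birk} give $|\int\bar\varphi\,d\nu|=\frac1m|\int S_m\bar\varphi\,d\nu|\le4\eps$. Now apply \eqref{test}.

(v) By \eqref{near}, the dominated splitting of Lemma \ref{extend} is defined over $\Lambda$, and $\dim\widetilde E_i=n_i$. The required inequalities are the bound $\psi_{km}\le6\eps km$ of Claim \ref{birk}.
\end{proof}

\end{document}
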